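\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bm}{B_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fro}[1]{\|#1\|_F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\avg}{avg}

\title{Approximately low-rank matrix completion is no harder than regression,\\ on every sampling pattern}
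\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the minimax weighted error of matrix completion over the max-norm ball. The result holds for every deterministic sampling pattern, every rank-one weight matrix, every radius and every noise level. The answer is the worst-case error of a linear regression problem in which the row factors or the column factors of the matrix are revealed. The proof bounds the metric entropy of the matrices that are small on the pattern, by converting any large family of them into a hard regression instance. The resulting estimator is not efficient. For arbitrary weights, we also give a polynomial-time estimator whose normalized risk is at most the square root of the minimax risk, up to a logarithmic factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

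In matrix completion, one observes noisy entries of a matrix $M$ on a set $\Omega\subseteq[d_1]\times[d_2]$ and tries to estimate $M$. In many data sets $\Omega$ is irregular and has no credible random model. Parts of $M$ may then be impossible to learn, so it is natural to measure error with weights, as $\sum_{i,j}W_{ij}(\hat M_{ij}-M_{ij})^2$.

Foucart, Needell, Pathak, Plan and Wootters~\cite{FNPPW} studied this problem for rank-one $W$ and two classes of matrices: bounded matrices of rank $r$, and the max-norm ball of radius $\beta\sqrt r$. The second class contains every rank-$r$ matrix with entries bounded by $\beta$, and it is their model of approximate low rank. This paper concerns the second class and their central question for it.

\begin{question}\label{q}
Given a pattern $\Omega$, a rank-one weight matrix $W$ and a noise level $\sigma$, what is the smallest weighted error that can be guaranteed over the max-norm ball?
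\end{question}

\subsection{Background and motivation}

The upper bound of~\cite{FNPPW} depends on a spectral parameter $\lambda$, which measures how far $\Omega$ is from $W$. For the max-norm ball, their lower bound applies when the entries of $W$ are all comparable and $\Omega$ is drawn at random according to $W$. They left the case of large $\lambda$ open.

One obstacle to estimation is present on every pattern. Write $M_{ij}=\ip{a_i}{b_j}$ and reveal all the $b_j$. Each row then becomes a linear regression problem for $a_i$, and completion is at least as hard as these regressions. The same holds with rows and columns exchanged.

There is no evident reason for this to be the only obstacle. The matrix could come from a large family, resembling an error-correcting code, in which the $a_i$ determine the $b_j$ and conversely. Revealing either side would make such a family trivial, although the joint problem might be hard. The number of unknown parameters gives no control, since matrices in the max-norm ball can have full rank.

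\subsection{Our results}

We show that the regression obstacle is the only one.
\begin{itemize}
\item Theorem~\ref{thm:main} answers Question~\ref{q} up to a power of $\log(d_1+d_2)$. The minimax risk equals the worst-case risk with one set of factors revealed, and it is given by a variational formula. There is no assumption on $\Omega$, on the noise level or on the flatness of $W$. The loss does not depend on the radius $\beta\sqrt r$.
\item Theorem~\ref{thm:sdp} gives a polynomial-time estimator, with a computable error certificate, for arbitrary nonnegative weights. Its normalized risk is at most the square root of the minimax risk, up to a logarithmic factor.
\end{itemize}
We also exhibit two patterns with the same degree and the same $\lambda$ whose risks are of order $1/k$ and $1/k^2$. Thus no formula in these parameters can answer Question~\ref{q}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:results} states the results, and Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds in Theorem~\ref{thm:main}. Section~\ref{sec:sdp} proves Theorem~\ref{thm:sdp}, and Section~\ref{sec:example} gives the example.

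\section{Set-up and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\circ$ for the entrywise product, and $\avg$ for a uniform average. The matrix $X_\Omega$ agrees with $X$ on $\Omega$ and vanishes elsewhere.

The max-norm unit ball $\Bm$ consists of the matrices $X_{ij}=\ip{a_i}{b_j}$ with $|a_i|,|b_j|\le1$, in any dimension. It is compact, convex and symmetric. It is closed under entrywise products and under setting rows or columns to zero. The norm $\|X\|_{\max}$ is at most the largest Euclidean norm of a row of $X$, and likewise for columns.

A \emph{rectangle} is a set $Q=Q_1\times Q_2$ of entries. Its sides have lengths $n_1,n_2$, and we put $n=\max(n_1,n_2)$ and $n'=\min(n_1,n_2)$. Throughout,
\[
N=d_1+d_2,\qquad \ell=C_0+\lceil\log_2N\rceil,
\]
where $C_0$ is a sufficiently large absolute integer. Other constants $c,C>0$ are absolute and do not depend on $C_0$. Entropy $\mathsf H$ and mutual information $\mathsf I$ are in nats.

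\subsection{Formal set-up}

We observe $Y=M_\Omega+\sigma Z_\Omega$, where $Z$ has independent standard normal entries. For $W$ with nonnegative entries, the minimax risk is
\[
\cR(W)=\inf_{\hat M}\sup_{M\in\Bm}\E\sum_{i,j}W_{ij}(\hat M_{ij}-M_{ij})^2 .
\]
Taking radius one loses nothing: the risk at radius $\gamma$ and noise $\sigma$ is $\gamma^2$ times the risk at radius one and noise $\sigma/\gamma$.

For fixed $b_1,\dots,b_{d_2}$ of norm at most one, consider the minimax risk over the matrices $\ip{a_i}{b_j}$ with $|a_i|\le1$, where the estimator knows the $b_j$. Let $\cR_{\rm row}(W)$ be the supremum of this risk over the $b_j$. Define $\cR_{\rm col}(W)$ symmetrically.

\begin{definition}
A \emph{row system} at noise level $\sigma$ consists of vectors $b_j$ with $|b_j|\le1$ and matrices $A_i$ with $\fro{A_i}\le1$, such that the vectors $z_{ij}=A_ib_j$ satisfy
\[
\sum_{j:(i,j)\in\Omega}z_{ij}z_{ij}^T\preceq\sigma^2I\qquad\text{for every }i.
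\]
Its value is $\sum_{i,j}W_{ij}|z_{ij}|^2$. Column systems are defined by transposition. Let $\cL_\sigma(W)$ be the supremum of the values of row systems plus the supremum of the values of column systems.
\end{definition}

Thus a row system gives each row several directions in which it can move, none of which is visible above the noise. For fixed $b_j$, the best $A_i$ is found by a semidefinite program in $A_i^TA_i$. We write $\cR(Q)$ and $\cL_\sigma(Q)$ when $W=\one_Q$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\cL_\sigma(W)$ is nondecreasing in $W$, and $\cL_s(W)\le(s/\sigma)^2\cL_\sigma(W)$ for $s\ge\sigma>0$.
\item[(b)] If $\|X\|_{\max}\le\gamma$ and every row of $X_\Omega$ has norm at most $\gamma\sigma$, then $\sum W_{ij}X_{ij}^2\le\gamma^2\cL_\sigma(W)$. The same holds for columns.
\item[(c)] $\cL_\sigma(Q)\ge\frac12|Q|\min\{1,\sigma^2,\sigma/\sqrt{n'}\}$.
\end{enumerate}
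\end{lemma}
\begin{proof}
For (a), rescale the $A_i$. For (b), a factorization of $X/\gamma$ is a system with scalar $z_{ij}$. For (c), assume that $Q$ has $n'$ columns and put $k=\min\{n',\lceil\sqrt{n'}/\sigma\rceil\}$. Split the columns into $k$ groups of size at most $2n'/k$. Let $b_j$ be the standard basis vector of the group containing $j$, and let $A_i=\theta I_k$ with $\theta^2=\min\{1/k,\sigma^2k/(2n')\}$. Extended by zero, this is a row system of value $\theta^2|Q|$.
\end{proof}

\subsection{Useful theorems}

We use the following standard facts.

\emph{Matrix Chernoff}~\cite{Tropp}. If independent positive semidefinite $k\times k$ matrices have norm at most $R$, and their sum $G$ satisfies $\E G\preceq\mu I$, then $\mathbb P(\|G\|\ge6\mu)\le k2^{-6\mu/R}$.

\emph{Information inequalities}~\cite{CT}. Observing $x+\mathcal N(0,\nu I)$ gives information at most $\E|x|^2/(2\nu)$. Information is subadditive over conditionally independent observations. If a uniform element of $\cP$ can be identified with probability at least $1/2$ from data carrying information $J$, then $\log|\cP|\le2(J+1)$.

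\emph{The I--MMSE identity}~\cite{GSV}. If $B_t$ is a standard Brownian motion independent of a bounded random vector $x$, and $Y_t=tx+\sigma B_t$, then
\[
\mathsf I(x;Y_{[0,t]})=\frac1{2\sigma^2}\int_0^t\E|x-\E[x\mid Y_{[0,s]}]|^2\,ds .
\]

\emph{The minimax theorem}~\cite{LeCam}. The risk $\cR(W)$ is the supremum of the Bayes risks over priors on $\Bm$.

For symmetric $A,B$ with eigenpairs $(p_a,e_a)$ and $(q_b,e_b')$, we have
\begin{equation}\label{eq:expand}
\fro{f(A)-f(B)}^2=\sum_{a,b}\ip{e_a}{e_b'}^2(f(p_a)-f(q_b))^2 .
\end{equation}
In particular, an $L$-Lipschitz function is $L$-Lipschitz on symmetric matrices in Frobenius norm. The next lemma rests on a standard inequality for quantum relative entropy. We include the proof.

\begin{lemma}\label{lem:root}
Let $\Gamma$ be a random positive semidefinite $p\times p$ matrix with $\tr\Gamma\le\theta$. For a $\sigma$-field $\cA$, put $\Gamma_\cA=\E[\Gamma\mid\cA]$ and $h(\cA)=\E\tr(\Gamma_\cA\log\Gamma_\cA)$. Let $\cA\subseteq\cB$.
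\begin{enumerate}
\item[(a)] $\E\fro{\Gamma_\cB^{1/2}-\Gamma_\cA^{1/2}}^2\le h(\cB)-h(\cA)\le\theta(1+\log p)$.
\item[(b)] If a random vector $w$ satisfies $ww^T\preceq\Gamma$, there is a $\cB$-measurable vector $c$ with $|c|\le1$ and
\[
\big|\E[w\mid\cB]-\Gamma_\cA^{1/2}c\big|\le\fro{\Gamma_\cB^{1/2}-\Gamma_\cA^{1/2}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The scalar inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$, expanded as in~\eqref{eq:expand}, gives
\[
\tr(B\log B-B\log A-B+A)\ge\fro{B^{1/2}-A^{1/2}}^2
\]
for positive definite $A,B$. Apply this to $\Gamma_\cA+\epsilon I$ and $\Gamma_\cB+\epsilon I$, take expectations, and let $\epsilon\to0$. This proves the first inequality. The difference $h(\cB)-h(\cA)$ is homogeneous in $\Gamma$, and $\tr(A\log A)\in[-1-\log p,0]$ when $\tr A\le1$. This proves the second.

For (b), the vector $\bar w=\E[w\mid\cB]$ satisfies $\bar w\bar w^T\preceq\Gamma_\cB$. Hence $\bar w=\Gamma_\cB^{1/2}c$ with $|c|\le1$.
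\end{proof}

Along a filtration the differences of $h$ telescope, so the squared increments in (a) have total expectation at most $\theta(1+\log p)$.

\section{Results}\label{sec:results}

\subsection{General results}

\begin{theorem}[Minimax risk of every pattern]\label{thm:main}
For every $\Omega$, every $\sigma\ge0$ and every nonnegative rank-one $W$,
\[
c\,\cL_\sigma(W)\ \le\ \max\{\cR_{\rm row}(W),\cR_{\rm col}(W)\}\ \le\ \cR(W)\ \le\ C\ell^{61}\cL_\sigma(W).
\]
The first two inequalities hold for every nonnegative $W$.
\end{theorem}

For the second result, let $\pi$ be a nonnegative matrix supported on $\Omega$. Let $g(\pi)$ be the sum of the Euclidean norms of all its rows and all its columns. Define
\[
\rho(\pi)=\sigma g(\pi)+\max\{\ip{W-\pi}{P}:P\in\Bm,\ P_{ij}\ge0\text{ for all }i,j\},\qquad \rho=\inf_\pi\rho(\pi).
\]

\begin{theorem}[A polynomial-time estimator]\label{thm:sdp}
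Let $W$ be any nonnegative matrix with $\sum W_{ij}=1$. A minimizer of $\sum\pi_{ij}(Y_{ij}-X_{ij})^2$ over $X\in\Bm$ has risk at most $4\rho(\pi)$. Moreover,
\[
\rho\le4\sqrt{\ell\,\cL_\sigma(W)}\le C\sqrt{\ell\,\cR(W)} .
\]
\end{theorem}

Both $\pi$ and the estimator can be found to any prescribed additive accuracy by semidefinite programming.

\begin{remark}[Scope]
We have not optimized the exponent $61$, and the upper bound is informative when the normalized risk is smaller than that power of $1/\log N$. The estimator behind Theorem~\ref{thm:main} comes from the minimax theorem. We do not know whether the same risk is attainable in polynomial time, or whether the upper bound holds for $W$ of arbitrary rank. We make no claim of optimality over the smaller class of matrices of rank exactly $r$.
\end{remark}

\subsection{Outline of the upper bound}

The main step shows that the matrices in $2\Bm$ with $\fro{X_\Omega}^2\le T$ can be described, up to squared error about $\cL_\sigma$, with far fewer than $T/\sigma^2$ nats. A fresh observation can distinguish between that many alternatives. Repeating this logarithmically many times gives the risk bound.

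To obtain the description, we reveal noisy factors of randomly chosen rows and columns. We do so at all scales: a few factors accurately, and many factors crudely. Suppose that, after this, doubling the noise in the description of each row loses much of the matrix. Then the rows are still uncertain in many directions. Two applications of Lemma~\ref{lem:root} realize these directions with a \emph{single} set of column factors. The result is a row system of large value, which is impossible. So we can keep doubling the noise until the description is short.

\section{Related Work}\label{sec:related}

\subsection{Deterministic patterns}

The closest work is~\cite{FNPPW}, whose problem we adopt. Earlier, Heiman, Schechtman and Shraibman~\cite{HSS} and Lee and Shraibman~\cite{LS} proved noiseless upper bounds using the max-norm. The latter choose the weights by a semidefinite program, and Theorem~\ref{thm:sdp} is in that spirit. Bhojanapalli and Jain~\cite{BJ} prove exact recovery on expanders under incoherence assumptions.

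Chatterjee~\cite{Chat} characterizes asymptotic recoverability through graph limits, without rates. Chen, Xi and Yu~\cite{CXY} treat arbitrary patterns entry by entry, for additive and rank-one matrices. We know of no earlier result that determines the noisy risk over the max-norm ball for every pattern.

\subsection{Non-uniform random sampling}

Cai and Zhou~\cite{CZ} found the minimax rate over the max-norm ball when the sampling probabilities are within constant factors of uniform. Xi, Yu and Chen~\cite{XYC} derive lower bounds by revealing one set of factors, and show that these are sharp for certain monotone sampling probabilities. Our lower bound uses the same reduction; the new part is its converse on all patterns. Hazan et al.~\cite{HKKMS} use convex programs to select entries that can be completed. Cheng and Ge~\cite{CG} reweight the observed entries in a semi-random model.

\subsection{Techniques}

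Revealing random coordinates until a posterior stabilizes is the pinning method of~\cite{Mont,RT}. Gaussian versions appear in~\cite{Eldan}. The von Neumann entropy is the usual potential in online matrix prediction~\cite{HKS}, and a connection between pinning and mirror descent is developed in~\cite{ABH}. Passing from metric entropy to risk is a classical strategy; see~\cite{LeCam,Neykov}. The main new ingredient here is Proposition~\ref{prop:pack}.

\section{General Upper Bounds}\label{sec:upper}

Until Section~\ref{sec:weights}, all matrices live on a rectangle $Q$, and only the observations inside $Q$ are used.

\subsection{A packing bound}

\begin{proposition}\label{prop:pack}
Put $\varepsilon=\ell^{-3}$. Suppose $V,T,H,s>0$ satisfy
\begin{equation}\label{eq:hyp}
V|Q|\ge\ell^{26}\cL_s(Q),\qquad H\ge n,\qquad Hs^2\ge\ell^{11}(T+n).
\end{equation}
Let $\cP\subseteq\Bm$ be a finite set. Assume that each $X\in\cP$ has $\fro{X_\Omega}^2\le T$, and that each of its rows and columns has mean square at most $V$. If $\fro{X-X'}^2\ge\varepsilon V|Q|$ for all distinct $X,X'\in\cP$, then $\log|\cP|\le\ell^{13}H$.
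\end{proposition}

\begin{proof}
A volume comparison gives $|\cP|\le(3/\sqrt\varepsilon)^{|Q|}$, so we may assume $H<|Q|$. We may also assume $V\le4/\varepsilon$, since otherwise $|\cP|\le1$. As $H\ge n/s^2$, we have $s^2n'>1$. Lemma~\ref{lem:basic}(c) then gives $V\ge\frac12\ell^{26}\min\{1,s/\sqrt{n'}\}$. Consequently $V\ge1/N$ and $HV^2\ge\ell^{51}$. Put
\[
\eta=\ell^{-10},\qquad m_0=\lceil\eta^2HV\rceil .
\]
These bounds imply
\begin{equation}\label{eq:m0}
m_0\le2\eta^2HV\le N^2,\qquad m_0V\ge\ell\eta^{-3}.
\end{equation}

\medskip\noindent\textbf{Step 1: Features.}
Write the singular value decomposition of $X\in\cP$ as $X_{ij}=\sum_a\lambda_a\phi_a(i)\phi_a'(j)$, with singular vectors orthonormal for the uniform probability measures. A factorization of $X$ shows that $\sum_a\lambda_a\le1$. Keep the $k\le1/(\eta V)$ terms with $\lambda_a>\eta V$. The discarded part has mean square at most $\eta V$.

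Round each retained $\lambda_a$ up to a power of two $\Lambda_a$, and let $\Lambda=\operatorname{diag}(\Lambda_a)$. There are at most $(C\ell)^n\le e^{\ell H}$ possibilities for $\Lambda$. At the cost of this factor in $|\cP|$, assume that $\Lambda$ is the same for all $X$.

The vectors $(\sqrt{\lambda_a\Lambda_a}\,\phi_a(i))_a$ and $(\sqrt{\lambda_a\Lambda_a}\,\phi'_a(j))_a$ have squared norm at most $2V$. Round them to a fixed grid, moving each by at most $\eta^2V$, and call the results $x_i$ and $y_j$. Each takes at most $e^{Ck\ell}$ values. Put $u_i=\Lambda^{-1}x_i$ and $v_j=\Lambda^{-1}y_j$. Before rounding, $\avg u_iu_i^T$ and $\avg v_jv_j^T$ equal $\operatorname{diag}(\lambda_a/\Lambda_a)$. Rounding moves each $u_i$ and $v_j$ by at most $\eta$. Hence, for every $X\in\cP$,
\begin{gather}
|x_i|^2,|y_j|^2\le3V,\qquad |u_i|^2,|v_j|^2\le\frac3{\eta^2V},\qquad \tfrac14I\preceq\avg_iu_iu_i^T,\ \avg_jv_jv_j^T\preceq2I,\label{eq:feat}\\
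X_{ij}=x_i^T\Lambda^{-1}y_j+D_{ij},\qquad \avg_{i,j}D_{ij}^2\le2\eta V.\label{eq:tail}
\end{gather}
By the triangle inequality, the features of distinct members of $\cP$ satisfy
\begin{equation}\label{eq:sep}
\avg_i|x_i-x_i'|^2+\avg_j|y_j-y_j'|^2\ge\varepsilon V/8 .
\end{equation}

\medskip\noindent\textbf{Step 2: Probes.}
Let $X$ be uniform on $\cP$. The \emph{levels} are $m_0,2m_0,4m_0,\dots$, up to the first that is at least $n$. Put $\nu_m=Vm/H$. A \emph{row probe of level $m$} is a uniform row index $i$ together with $x_i+\mathcal N(0,\nu_mI)$. It carries information at most $2H/m$ about $X$. An \emph{exact row probe} is a uniform index $i$ together with $x_i$. Column probes are defined likewise. All indices and noises are independent.

A \emph{batch} consists of $m$ row probes and $m$ column probes of each level $m$, together with $m_0$ exact probes of each kind. Since $m_0k\le2\eta H$, a batch carries information at most $C\ell H$.

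Draw $\ell^{11}$ batches. Apply Lemma~\ref{lem:root}(a) to each $x_ix_i^T$ and each $y_jy_j^T$. The average of $h$ over rows plus its average over columns increases by at most $C\ell V$ in total. So there is a batch during which it increases by at most $C\eta V$. Call this the \emph{current batch}, and let $\cF$ be generated by the preceding ones. Define
\[
S_i=\E[x_ix_i^T\mid\cF],\qquad S_j'=\E[y_jy_j^T\mid\cF].
\]
If $\cG\supseteq\cF$ is generated by $\cF$ and some probes of the current batch, then
\begin{equation}\label{eq:stable}
\avg_i\E\fro{(S_i^\cG)^{1/2}-S_i^{1/2}}^2\le C\eta V,\qquad S_i^\cG:=\E[x_ix_i^T\mid\cG],
\end{equation}
and likewise for columns.

\medskip\noindent\textbf{Step 3: A potential.}
Put $f_\nu(t)=t^2/(t+\nu)$ and $f_0(t)=t$. Given $\tau=x_i+\mathcal N(0,\nu I)$, the linear estimator $S_i(S_i+\nu I)^{-1}\tau$ of $x_i$ has error second-moment matrix $S_i-f_\nu(S_i)$, conditionally on $\cF$. Define
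\[
\Phi(\nu,\nu')=\avg_{i,j}\E\tr\big(\Lambda^{-1}f_\nu(S_i)\Lambda^{-1}f_{\nu'}(S_j')\big).
\]
This is nonincreasing in each argument. The following claim is proved in Section~\ref{sec:claim}.

\begin{claim}\label{claim}
If $m,m'$ are levels with $m<n_1$ and $m'\ge\min(m,n_2)$, then
\[
\Phi(\nu_m,\nu_{m'})-\Phi(2\nu_m,\nu_{m'})\le C\sqrt\eta\,V.
\]
The same holds with rows and columns exchanged.
\end{claim}

Since $0\le t-f_\nu(t)\le\nu$, we have $\Phi(0,0)-\Phi(\nu_{m_0},\nu_{m_0})\le4k\nu_{m_0}\le8\eta V$. Start from $(m,m')=(m_0,m_0)$. Double $m$ whenever the conditions of the claim hold. Otherwise, if $m'<n_2$, the transposed conditions hold, and we double $m'$. After at most $2\ell$ steps we reach $m\ge n_1$ and $m'\ge n_2$. At these final levels, \eqref{eq:feat} gives
\[
\tfrac14\avg_i\E\tr\big(S_i-f_{\nu_m}(S_i)\big)\le\Phi(0,0)-\Phi(\nu_m,0)\le\Phi(0,0)-\Phi(\nu_m,\nu_{m'})\le C\ell\sqrt\eta\,V.
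\]
The same bound holds for columns.

Now observe every $x_i$ with fresh noise of variance $\nu_m$, and every $y_j$ with fresh noise of variance $\nu_{m'}$. This carries information at most $4H$. Together with $\cF$, it estimates the features with mean squared error at most $C\ell^{-4}V$. By~\eqref{eq:sep} and Markov's inequality, the nearest member of $\cP$ is $X$ with probability at least $1/2$. The total information is at most $C\ell^{12}H$. Fano's inequality, with the factor $e^{\ell H}$ restored, completes the proof.
\end{proof}

\subsection{Proof of Claim~\ref{claim}}\label{sec:claim}

Write $\nu=\nu_m$, $\nu'=\nu_{m'}$ and $\kappa=\ell/m+\ell/m'$. By~\eqref{eq:m0}, $\kappa\le\eta V$. Put
\[
\psi(t)=\frac t{\sqrt{t+\nu}},\qquad \chi(t)=\frac{\nu\,\psi(t)}{t+2\nu}.
\]
For $t\ge0$ we have
\begin{equation}\label{eq:scalar}
\psi\chi=f_\nu-f_{2\nu},\qquad \psi(t)^2\le t,\qquad \chi(t)^2\le\min(t,\nu),
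\end{equation}
and $t\mapsto\psi(t^2)$ is $2$-Lipschitz. We will construct matrices $A_i'$ and vectors $b_j$ such that $A_i'b_j$ is small on $\Omega$ and approximates $\psi(S_i)$ applied to an estimate of $v_j$.

\medskip\noindent\textbf{(i) Choosing a $\sigma$-field.}
Let $J_1,\dots,J_{m'}$ be the indices of the level-$m'$ column probes in the current batch. Let $\cG_{r,q}$ be generated by $\cF$, these $m'$ probes, the first $r$ row probes of level $m$, and the first $q$ exact row probes of that batch. For each $X$ fix a factorization $X_{ij}=\ip{\alpha_i}{\beta_j}$ with vectors of norm at most one. Let $K$ be the Gram matrix of $\beta_{J_1},\dots,\beta_{J_{m'}}$.

Apply Lemma~\ref{lem:root}(a) to $K$ as $r$ increases, with $q$ fixed. Apply orthogonality of martingale increments to each $v_{J_t}$ as $q$ increases, with $r$ fixed. Averaging over $(r,q)\in[m]\times[m_0]$, we find a pair for which $\cG=\cG_{r-1,q-1}$ satisfies
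\begin{align}
\E\fro{K_{\cG_{r,q-1}}^{1/2}-K_\cG^{1/2}}^2&\le C\ell m'/m,\label{eq:K}\\
\avg_{i,t}\E\big|\E[v_{J_t}\mid\cG,x_i]-\bar v_t\big|^2&\le\frac C{\eta^2Vm_0},\qquad \bar v_t:=\E[v_{J_t}\mid\cG].\label{eq:pair}
\end{align}
In~\eqref{eq:pair} we used that the index of the next exact probe is uniform and independent of $(X,\cG)$.

\medskip\noindent\textbf{(ii) A factorization on the sampled columns.}
For each $i$, let $\tau_i=x_i+\mathcal N(0,\nu I)$ with fresh noise, and put $\xi_i=(S_i^\cG+\nu I)^{-1/2}\tau_i$. Then $\E[\xi_i\xi_i^T\mid\cG]=I$. Bessel's inequality therefore gives, for scalar random variables $F$,
\begin{equation}\label{eq:bessel}
\big|\E[\xi_iF\mid\cG]\big|^2\le\E[F^2\mid\cG].
\end{equation}
Define $w_{it}=\E[\xi_iX_{iJ_t}\mid\cG]\in\mathbb R^k$. Each $J_t$ is uniform and independent of $X$, so
\begin{equation}\label{eq:wOmega}
\E\sum_i\one\{(i,J_t)\in\Omega\}\,|w_{it}|^2\le T/n_2 .
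\end{equation}

For every $i$, the vector $w=(X_{iJ_t})_t$ satisfies $ww^T\preceq K$. Apply Lemma~\ref{lem:root}(b) to the row selected by the $r$th probe, whose index is uniform. By~\eqref{eq:K}, there are $(\cG,\tau_i)$-measurable vectors $c_i$ with $|c_i|\le1$ and
\[
\avg_{i,t}\E\big(\E[X_{iJ_t}\mid\cG,\tau_i]-\ip{c_i}{p_t}\big)^2\le C\ell/m ,
\]
where $p_t$ is the $t$th column of $K_\cG^{1/2}$. Note that $|p_t|\le1$. Put $A_i=\E[\xi_ic_i^T\mid\cG]$. By~\eqref{eq:bessel},
\begin{equation}\label{eq:first}
\fro{A_i}\le1,\qquad \avg_{i,t}\E|w_{it}-A_ip_t|^2\le C\kappa .
\end{equation}

\medskip\noindent\textbf{(iii) The values $w_{it}$.}
We show that
\begin{equation}\label{eq:values}
\avg_{i,t}\E|w_{it}-\psi(S_i)\bar v_t|^2\le C\eta V.
\end{equation}
By~\eqref{eq:tail}, $X_{iJ_t}=\ip{x_i}{\bar v_t}+\ip{x_i}{v_{J_t}-\bar v_t}+D_{iJ_t}$. The first term contributes exactly $\psi(S_i^\cG)\bar v_t$ to $w_{it}$. By~\eqref{eq:bessel}, the contribution of the third has mean square at most $2\eta V$. In the second we may replace $v_{J_t}$ by $\E[v_{J_t}\mid\cG,x_i]$, because the noise in $\tau_i$ is independent. Its contribution then has mean square at most $C/(\eta^2m_0)\le C\eta V$, by~\eqref{eq:bessel}, \eqref{eq:pair} and~\eqref{eq:m0}.

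It remains to replace $S_i^\cG$ by $S_i$. Put $G=\avg_tv_{J_t}v_{J_t}^T$. Jensen's inequality gives
\[
\avg_t\E\big|(\psi(S_i^\cG)-\psi(S_i))\bar v_t\big|^2\le\E\big[\fro{\psi(S_i^\cG)-\psi(S_i)}^2\,\|G\|\big].
\]
The event $\|G\|<12$ contributes at most $C\eta V$ on average over $i$, by~\eqref{eq:expand} and~\eqref{eq:stable}. Matrix Chernoff, applied conditionally on $X$, bounds the probability of the complement by $k2^{-4\eta^2m'V}\le N2^{-4\ell/\eta}$. The integrand is always at most $12V\cdot3/(\eta^2V)$. Since $V\ge1/N$, the complement contributes at most $\eta V$. This proves~\eqref{eq:values}.

\medskip\noindent\textbf{(iv) A factorization on all columns.}
The matrices $A_i$ depend on the sampled columns. We use Lemma~\ref{lem:root} again to remove the dependence on any one of them.

Stack the $A_i$ into an $n_1k\times m'$ matrix $A$, and put $\Gamma=AA^T$. Each diagonal block of $\Gamma$ has trace at most one, and $(Ap_t)(Ap_t)^T\preceq\Gamma$. Let $\cH_t\subseteq\cG$ be generated by $\cF$ and the first $t$ of the $m'$ column probes. Let $A'_{it}$ be the $i$th block of $k$ rows of $\Gamma_{\cH_{t-1}}^{1/2}$. It is $\cH_{t-1}$-measurable, and $\fro{A'_{it}}\le1$. Lemma~\ref{lem:root} gives $\cH_t$-measurable vectors $c_t'$ with $|c_t'|\le1$ and
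\[
\sum_t\sum_i\E\big|A'_{it}c_t'-\E[A_ip_t\mid\cH_t]\big|^2\le Cn_1\ell .
\]
Together with~\eqref{eq:first} and Jensen's inequality, this yields
\begin{equation}\label{eq:second}
\avg_{i,t}\E\big|A'_{it}c_t'-\E[w_{it}\mid\cH_t]\big|^2\le C\kappa .
\end{equation}

Now choose $t\in[m']$ uniformly and independently. Let $\cH$ be generated by $t$, $\cF$ and the first $t-1$ column probes. For \emph{every} column $j$, draw $\tau_j'=y_j+\mathcal N(0,\nu'I)$ with fresh noise. Let $b_j$ be the value that $c_t'$ takes when the $t$th probe equals $(j,\tau_j')$. Define
\[
A_i'=A'_{it},\qquad z_{ij}=A_i'b_j,\qquad \hat v_j=\E[v_j\mid\cH,\tau_j'].
\]
Given $X$ and $\cH$, a uniformly chosen pair $(j,\tau'_j)$ has the law of the $t$th probe. We may therefore condition~\eqref{eq:values} and~\eqref{eq:wOmega} on $\cH_t$, combine them with~\eqref{eq:second}, and replace the $t$th probe by an average over $j$. This gives
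\begin{align}
\avg_{i,j}\E|z_{ij}-\psi(S_i)\hat v_j|^2&\le C\eta V,\label{eq:zval}\\
\E\sum_{(i,j)\in\Omega}|z_{ij}|^2&\le2T+Cn_1n_2\kappa .\label{eq:zOmega}
\end{align}

\medskip\noindent\textbf{(v) Comparison with row systems.}
Let $\Pi_i$ project onto the eigenvectors of $\sum_{j:(i,j)\in\Omega}z_{ij}z_{ij}^T$ with eigenvalue greater than $s^2$. For every outcome, the matrices $(I-\Pi_i)A_i'$ and the vectors $b_j$ form a row system at noise level $s$. By~\eqref{eq:hyp},
\begin{equation}\label{eq:oracle}
\avg_{i,j}|(I-\Pi_i)z_{ij}|^2\le\cL_s(Q)/|Q|\le\eta V.
\end{equation}
The assumptions on the levels give $m\le n_1$ and $n_2m/m'\le n$. So~\eqref{eq:zOmega} and~\eqref{eq:hyp} give
\begin{equation}\label{eq:rank}
\nu\avg_i\E\rank\Pi_i\le\frac{Vm}{H}\cdot\frac{2T+Cn_1n_2\kappa}{n_1s^2}\le\frac{CV(T+\ell n)}{Hs^2}\le C\eta V.
\end{equation}

Consider $\Theta=\avg_{i,j}\E\ip{z_{ij}}{\chi(S_i)v_j}$. By~\eqref{eq:feat} and~\eqref{eq:scalar}, every outcome satisfies
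\[
\avg_j|\chi(S_i)v_j|^2\le6V,\qquad \avg_j|\psi(S_i)v_j|^2\le6V,\qquad \avg_j|\Pi_i\chi(S_i)v_j|^2\le2\nu\rank\Pi_i .
\]
The first two bounds hold in expectation with $\hat v_j$ in place of $v_j$. In particular, $\avg\E|z_{ij}|^2\le CV$ by~\eqref{eq:zval}. Split $\Theta$ using $I=(I-\Pi_i)+\Pi_i$, and apply Cauchy--Schwarz with~\eqref{eq:oracle} and~\eqref{eq:rank}. We obtain
\[
\Theta\le C\sqrt\eta\,V.
\]

On the other hand, $z_{ij}$ is $(\cH,\tau'_j)$-measurable, so $v_j$ can be replaced by $\hat v_j$ in $\Theta$. By~\eqref{eq:zval},
\[
\Theta\ge\avg_{i,j}\E\,\hat v_j^T(\psi\chi)(S_i)\hat v_j-C\sqrt\eta\,V.
\]
The error matrix of the conditional mean $\hat v_j$ is dominated by that of the linear estimator of Step~3. Equivalently,
\[
\E[\hat v_j\hat v_j^T\mid\cF]\succeq\Lambda^{-1}f_{\nu'}(S_j')\Lambda^{-1}.
\]
The matrix $(\psi\chi)(S_i)=f_\nu(S_i)-f_{2\nu}(S_i)$ is positive semidefinite and $\cF$-measurable. Hence
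\[
\Theta\ge\Phi(\nu,\nu')-\Phi(2\nu,\nu')-C\sqrt\eta\,V.
\]
The two bounds on $\Theta$ prove the claim for rows. The hypotheses and $\Phi$ are invariant under transposition, so the claim for columns follows. \qed

\subsection{Covering the matrices that are small on $\Omega$}

Let $\cS(T)=\{X\in2\Bm:\fro{X_\Omega}^2\le T\}$, on the rectangle $Q$.

\begin{proposition}\label{prop:cover}
Suppose $\sigma^2n'>1$, and put $\delta^2=\ell^{58}\cL_\sigma(Q)$. For every $T>0$, the set $\cS(T)$ can be covered by at most $\exp(T/(\ell^2\sigma^2))$ Frobenius balls of radius $\delta$.
\end{proposition}

\begin{proof}
Write $\cL=\cL_\sigma(Q)$. Lemma~\ref{lem:basic}(c) gives $\cL\ge n/2$. Put
\[
t_0=\ell^{19}\max(1,\sigma^2),\qquad H=\frac T{\ell^{19}\sigma^2},\qquad s^2=\ell^{31}\sigma^2.
\]
Call a row or column of $X\in\cS(T)$ \emph{light} if its observed entries have squared norm at most $t_0$, and \emph{heavy} otherwise.

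\emph{Light rows and columns.} Let $X'$ be $X$ with its heavy rows set to zero. If $\sigma\ge1$, Lemma~\ref{lem:basic}(b) gives $\fro{X'}^2\le\ell^{19}\cL$. If $\sigma<1$, then $X'-X'_\Omega$ vanishes on $\Omega$ and has max-norm at most $2+\sqrt{t_0}$. Also $\fro{X'_\Omega}^2\le nt_0\le2t_0\cL$. So again $\fro{X'}^2\le C\ell^{19}\cL$. The same holds for light columns. Therefore $X$ has norm at most $\delta/2$ outside the rectangle $Q^*$ of heavy rows and heavy columns.

Both sides of $Q^*$ are at most $T/t_0\le\min(H,T)$. If $H<1$, one ball suffices. Otherwise there are at most $e^{2\ell H}$ choices of $Q^*$. Fix one, and restrict the corresponding matrices to it. We cover these restrictions at radius $\delta/2$ by repeated halving.

\emph{One halving.} Consider the restrictions within distance $R\ge\delta/2$ of one of them, $X^0$. For each such $X$, the matrix $\tilde X=(X-X^0)/4$ lies in $\Bm$ and satisfies $\fro{\tilde X_\Omega}^2\le T$ and $\fro{\tilde X}^2\le E:=R^2/16$.

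Suppose $Q^*$ has $p$ rows. Group together the rows of $\tilde X$ with squared norm at most $E/p$, and group the others by the dyadic intervals $(2^{a-1}E/p,2^aE/p]$. There are at most $\ell$ groups, and each row in a group of size $q$ has squared norm at most $2E/q$. Group the columns in the same way. There are at most $\ell^{2H}$ possible pairs of partitions.

On each resulting block $Q'$, all rows and columns have mean square at most $V=2E/|Q'|$. The hypotheses~\eqref{eq:hyp} hold on $Q'$. Indeed, its sides are at most $\min(H,T)$, we have $Hs^2=\ell^{12}T$, and Lemma~\ref{lem:basic}(a) gives
\[
V|Q'|=R^2/8\ge\ell^{57}\cL\ge\ell^{26}\cL_s(Q').
\]
By Proposition~\ref{prop:pack}, a maximal separated set approximates this block to squared error $2\varepsilon E$ and has at most $\exp(\ell^{13}H)$ elements.

Summing over at most $\ell^2$ blocks, $\tilde X$ is approximated to squared error $2E/\ell$ by one of at most $\exp(2\ell^{15}H)$ matrices. Thus $X$ is approximated within $R/4$. After moving the centers into the set being covered, the radius is at most $R/2$.

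The initial radius is at most $4\sqrt{|Q|}$ and $\delta^2\ge n$, so at most $\ell$ halvings are needed. The logarithm of the total number of balls is at most $2\ell H+2\ell^{16}H\le\ell^{17}H=T/(\ell^2\sigma^2)$.
\end{proof}

\subsection{The risk on a rectangle}

\begin{proposition}\label{prop:rect}
For every rectangle $Q$ and every $\sigma\ge0$, we have $\cR(Q)\le C\ell^{60}\cL_\sigma(Q)$.
\end{proposition}

\begin{proof}
First suppose $\sigma^2n'\le1$. Choose $\hat M\in\Bm$ to minimize $\max_\Omega|Y_{ij}-\hat M_{ij}|$. The error $\Delta=\hat M-M$ satisfies $|\Delta_{ij}|\le\sigma\zeta$ on $\Omega$, where $\zeta=2\max_\Omega|Z_{ij}|$. Hence $\|\Delta_\Omega\|_{\max}\le\sigma\zeta\sqrt{n'}\le\zeta$. Lemma~\ref{lem:basic}(b) gives $\fro{\Delta-\Delta_\Omega}^2\le(2+\zeta)^2\cL_\sigma(Q)$, and Lemma~\ref{lem:basic}(c) gives $\fro{\Delta_\Omega}^2\le2\zeta^2\cL_\sigma(Q)$. Since $\E\zeta^2\le C\ell$, this case follows.

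Now suppose $\sigma^2n'>1$, and let $\delta$ be as in Proposition~\ref{prop:cover}. Fix a prior on $\Bm$. Observing $Y$ is equivalent to observing the path $Y_t=tM_\Omega+\sigma B_t$ for $0\le t\le1$. Let $\mathcal Y_t$ be its filtration. For a discrete random variable $U$ determined by $M$ and $\mathcal Y_t$, put
\[
e(U,t)=\big(\E\fro{M-\E[M\mid U,\mathcal Y_t]}^2\big)^{1/2}.
\]
We successively replace $U$ by variables of smaller entropy.

For $t'\ge t$, define
\[
X(t')=\E[M\mid U,\mathcal Y_{t'}]-\E[M\mid\mathcal Y_{t'}]\in2\Bm .
\]
Apply the I--MMSE identity conditionally on $\mathcal Y_t$, with and without $U$, and subtract. This gives
\[
\frac1{2\sigma^2}\int_t^{t+1/(4\ell)}\E\fro{X(t')_\Omega}^2\,dt'=\mathsf I\big(U;\mathcal Y_{t+1/(4\ell)}\mid\mathcal Y_t\big)\le\mathsf H(U).
\]
So at some deterministic time $t'$ in this interval, $X=X(t')$ satisfies
\begin{equation}\label{eq:immse}
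\E\fro{X_\Omega}^2\le8\ell\sigma^2\mathsf H(U).
\end{equation}

Put $T_*=\ell^2\sigma^2/2$, and let $a\ge0$ be the least integer with $X\in\cS(2^aT_*)$. Let $U'$ record $a$ and a ball containing $X$ in a fixed cover of $\cS(2^aT_*)$ from Proposition~\ref{prop:cover}. That cover has at most $\exp(2^a/2)$ balls, and $\mathsf H(a)\le(\log2)\E(a+1)$. Therefore
\[
\mathsf H(U')\le2\,\E2^a\le2+4\,\E\fro{X_\Omega}^2/T_*\le2+\mathsf H(U)/2 .
\]
Estimating $M$ by $\E[M\mid\mathcal Y_{t'}]$ plus the center of the ball shows that
\[
e(U',t')\le e(U,t')+\delta\le e(U,t)+\delta .
\]

At time zero, let $U$ name a ball containing $M$ in the cover of $\cS(|Q|)$. Then $e(U,0)\le\delta$ and $\mathsf H(U)\le N^3$. After $3\ell$ replacements we have $\mathsf H(U)\le5$ and $e(U,t)\le(3\ell+1)\delta$, at a time $t\le3/4$.

Use~\eqref{eq:immse} once more. It gives a time $t'\le1$ with $\E\fro{X_\Omega}^2\le40\ell\sigma^2\le T_*$. The set $\cS(T_*)$ is symmetric and is covered by fewer than two balls, so its elements have norm at most $\delta$. By scaling,
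\[
\fro X^2\le\delta^2\big(1+\fro{X_\Omega}^2/T_*\big).
\]
Thus $\E[M\mid\mathcal Y_{t'}]$ has root mean squared error at most $(3\ell+1+\sqrt2)\delta\le4\ell\delta$. This bounds the Bayes risk of every prior, and the minimax theorem finishes the proof.
\end{proof}

\subsection{Rank-one weights}\label{sec:weights}

We now prove the last inequality of Theorem~\ref{thm:main}. Write $W_{ij}=w_iw_j'$ with nonnegative factors. For integers $a,b$, let $Q_{ab}$ be the rectangle on which $w_i\in(2^{-a-1},2^{-a}]$ and $w'_j\in(2^{-b-1},2^{-b}]$. Estimating each nonempty rectangle separately gives
\[
\cR(W)\le C\ell^{60}\sum_{a,b}2^{-a-b}\cL_\sigma(Q_{ab}).
\]
For fixed $p$, the rectangles with $a+b=p$ have disjoint row sets and disjoint column sets. Systems on them can be combined by placing their vectors in orthogonal subspaces. Hence
\begin{equation}\label{eq:diag}
\sum_{a+b=p}2^{-p}\cL_\sigma(Q_{ab})\le4\cL_\sigma(W).
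\end{equation}

Only $O(\ell)$ values of $p$ matter. Put $\mu(Q)=\min(1,\sigma^2)$ if $Q\subseteq\Omega$, and $\mu(Q)=1$ otherwise. Then
\[
\mu(Q)\le\cL_\sigma(Q)\le2|Q|\mu(Q),
\]
where the lower bound uses a matrix with a single nonzero entry. Treat the two types of rectangle separately. For either type, let $p_0$ be the least value of $a+b$ that occurs, attained at $Q_0$. The rectangles of that type with $a+b>p_0+2\ell$ contribute at most
\[
2^{-p_0}N^{-2}\cdot2d_1d_2\,\mu(Q_0)\le8\cL_\sigma(W).
\]
Apply~\eqref{eq:diag} to the remaining $2\ell+1$ values of $p$. We conclude that $\cR(W)\le C\ell^{61}\cL_\sigma(W)$. \qed

\section{General Lower Bounds}\label{sec:lower}

Here $W$ is any nonnegative matrix. The inequality $\max\{\cR_{\rm row},\cR_{\rm col}\}\le\cR$ holds because each regression model is a subset of $\Bm$. It remains to prove the first inequality of Theorem~\ref{thm:main}.

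Fix a row system. Multiplying each $A_i$ on the left by an orthogonal matrix, we may assume that its rows are orthogonal. Let $\omega_i$ be independent vectors of independent uniform signs, and put $a_i=A_i^T\omega_i$. Then $|a_i|=\fro{A_i}\le1$, and $M_{ij}=\ip{a_i}{b_j}=\ip{\omega_i}{z_{ij}}$ lies in the regression model with the given $b_j$.

Let $G_i$ have rows $z_{ij}^T$ for $(i,j)\in\Omega$. The observations in row $i$ are $G_i\omega_i+\mathcal N(0,\sigma^2I)$, and $\|G_i\|\le\sigma$. They can be simulated from $\omega_i+\mathcal N(0,I)$: multiply by $G_i$ and add independent Gaussian noise of covariance $\sigma^2I-G_iG_i^T$.

Given these more informative observations, the signs are independent, and each has expected conditional variance equal to an absolute constant $c_1>0$. So the Bayes risk is at least $c_1\sum W_{ij}|z_{ij}|^2$. Take the supremum over row systems, and argue likewise for columns. This completes the proof of Theorem~\ref{thm:main}. \qed

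\section{Case study: estimation in polynomial time}\label{sec:sdp}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
Let $\Delta=\hat M-M$. First-order optimality gives $\ip\pi{\Delta\circ\Delta}\le\sigma\ip{\pi\circ Z}\Delta$. Since $\Delta\in2\Bm$, Grothendieck's inequality bounds the right side by $2K_G\sigma\max u^T(\pi\circ Z)v$, where the maximum is over sign vectors and $K_G<1.8$.

For signs, $(u_iv_j-u_i'v_j')^2\le(u_i-u_i')^2+(v_j-v_j')^2$. We may therefore apply the Sudakov--Fernique inequality with the comparison process
\[
\sum_i|\pi_{i\cdot}|\,\gamma_iu_i+\sum_j|\pi_{\cdot j}|\,\gamma_j'v_j ,
\]
where $\gamma_i,\gamma_j'$ are independent standard normals. It shows that the expected maximum is at most $g(\pi)$. Since $\frac14\Delta\circ\Delta$ is a nonnegative element of $\Bm$,
\[
\E\ip W{\Delta\circ\Delta}=\E\ip{W-\pi}{\Delta\circ\Delta}+\E\ip\pi{\Delta\circ\Delta}\le4\rho(\pi).
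\]

For the second assertion, exchange the infimum over $\pi$ with the maximum over the compact convex set of $P$. By homogeneity in $\pi$, there is a nonnegative $P\in\Bm$ with
\[
\ip WP=\rho,\qquad \ip\pi P\le\sigma g(\pi)\quad\text{for every admissible }\pi .
\]
Taking $\pi=P_{\Omega\cap Q}$ gives $\fro{P_{\Omega\cap Q}}^2\le4\sigma^2n$ for every rectangle $Q$ with longer side $n$.

Suppose that $Q$ has $n$ rows; the other case is symmetric. At least half of these rows have squared norm at most $8\sigma^2$ on $\Omega\cap Q$. By Lemma~\ref{lem:basic}(b), their entries in $Q$ contribute at most $8\cL_\sigma(W)$ to $\sum W_{ij}P_{ij}^2$. Remove them and repeat. Starting from the whole matrix, this ends within $2\ell$ steps. Thus
\[
\rho^2\le\sum W_{ij}P_{ij}^2\le16\ell\,\cL_\sigma(W).
\]
Finally, Section~\ref{sec:lower} gives $\cL_\sigma(W)\le C\cR(W)$.
\end{proof}

\section{Case study: when $\lambda$ is large}\label{sec:example}

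Let $d_1=d_2=n=km$, with $k\ge3$ and $\sigma$ fixed and $m\to\infty$. Let $W_{ij}=1/n^2$. For regular patterns of a given degree, the parameter $\lambda$ of~\cite{FNPPW} is a fixed multiple of the second singular value of $\one_\Omega$. We compare two patterns.
\begin{itemize}
\item The complement of $\Omega_1$ consists of $k$ diagonal $m\times m$ blocks.
\item The complement of $\Omega_2$ consists of one $m\times m$ block, together with an $m$-regular bipartite graph $G$ on the remaining rows and columns. We choose $G$ with second singular value $\lambda_G=o(m)$; a random circulant graph has this property.
\end{itemize}
Both patterns have degree $n-m$. Both have second singular value $m$, because their complements are $m$-regular and disconnected.

A block-diagonal matrix of all-ones blocks has max-norm one. So Lemma~\ref{lem:basic}(b) gives $\cL_\sigma(W)\ge1/k$ for $\Omega_1$ and $\cL_\sigma(W)\ge1/k^2$ for $\Omega_2$.

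For $\Omega_1$, the choice $\pi=\one_{\Omega_1}/n^2$ gives $\rho(\pi)\le1/k+2\sigma/\sqrt n$. For $\Omega_2$, take $\pi=2\cdot\one_{\Omega_2}/n^2$. Every nonnegative $P\in\Bm$ has nuclear norm at most $n$, so
\[
\ip{\one_G}P\le\frac1{k-1}\sum_{i,j}P_{ij}+n\lambda_G .
\]
It follows that $\rho(\pi)\le2/k^2+2\lambda_G/n+4\sigma/\sqrt n$.

By Theorem~\ref{thm:sdp} and Section~\ref{sec:lower}, the two minimax risks are of order $1/k$ and $1/k^2$ for large $m$. The degree and $\lambda$ do not distinguish these patterns, while $\cL_\sigma$ gives the correct order for each.

\end{document}
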